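\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Di}{\slashed{D}}
\newcommand{\rT}{{\rm T}}
\newcommand{\UU}{\mathcal U}
\newcommand{\PP}{\mathcal P}
\newcommand{\XX}{\mathcal X}
\newcommand{\WW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fr}{\mathfrak r}
\newcommand{\be}{\mathbf e}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\matrice}[1]{\begin{bmatrix}#1\end{bmatrix}}
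\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Magnetic edge states along curved interfaces for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a semiclassical magnetic Dirac operator whose mass changes sign across a curve. Bal, Becker and Drouot followed wavepackets along this curve for times $o(\eps^{-1/2})$, and $o(\eps^{-1/8})$ when dispersion is strongest. Under the same hypotheses, we construct wavepackets with error $O(|t|\eps^{J/2})$ for every $J$, whatever the dispersion. At energies below the second transverse mode, and under a global condition on the domain wall, we obtain errors that are uniform in $t\in\R$. The curve need not be asymptotically straight. As an application, we show that curvature disperses edge states at times of order $\eps^{-1/2}$ even when the magnetic field vanishes.
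\end{abstract}

\maketitle

\section{Introduction}

We study how long an edge state can be followed along a curved interface between two topological insulators in a magnetic field. The model is the Dirac equation
\begin{equation}\label{eq:D}
(\eps D_t+\Di)\Psi=0,\qquad \Di=(\eps D_1-A_1)\sigma_1+(\eps D_2-A_2)\sigma_2+\kappa\sigma_3,
\end{equation}
for $(t,x)\in\R\times\R^2$, where:
\begin{itemize}
\item $\eps>0$ is small, $D=-i\p$, and the $\sigma_j$ are the Pauli matrices;
\item the real potential $A$ has magnetic field $B=\p_1A_2-\p_2A_1$, and $\nabla A\in C_b^\infty$, the class of smooth functions that are bounded with all their derivatives;
\item the real domain wall $\kappa$ satisfies $\nabla\kappa\in C^\infty_b$ and
\begin{equation}\label{eq:trans}
\inf\{|\nabla\kappa(x)|:\kappa(x)=0\}>0.
\end{equation}
\end{itemize}
We fix a connected component $\Gamma$ of $\kappa^{-1}(0)$. It is either a loop or an unbounded curve.

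For each $J\ge1$, Bal, Becker and Drouot \cite[Theorem 6.2]{BBD} constructed wavepackets $\Psi^J$ that travel along $\Gamma$ at a speed reduced by $B$. The solution $\Psi$ of \eqref{eq:D} with the same initial value satisfies
\begin{equation}\label{eq:old}
\sup_{0\le t\le \rT}\|\Psi(t)-\Psi^J(t)\|_{L^2}\le C_J\big(\lr{\rT}\lr{\nu}_\rT^3\big)^J\eps^{J/2}.
\end{equation}
Here $\lr{\nu}_\rT\ge1$ measures the accumulated dispersion and may grow like $\rT$. Whatever the value of $J$, this bound requires $\rT\ll\eps^{-1/2}$, and $\rT\ll\eps^{-1/8}$ in the most dispersive case. This paper removes these restrictions.
\begin{itemize}
\item[(i)] Under the same assumptions, we construct wavepackets with the same leading term at $t=0$ for which the right side of \eqref{eq:old} becomes
\begin{equation}\label{eq:new}
C_J\,\rT\,\eps^{J/2}.
\end{equation}
They are explicit, and they reach times of order any power of $1/\eps$ (Theorem \ref{thm:poly}).
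\item[(ii)] At energies where the interface carries a single mode, and under the condition \eqref{eq:G} below, a small correction of the phase removes the factor $\rT$ from \eqref{eq:new}. We also determine the whole spectrum of $\Di$ at these energies (Theorems \ref{thm:line} and \ref{thm:loop}).
\item[(iii)] When $B=0$, we find a cubic dispersion at times of order $\eps^{-1/2}$. This time scale is therefore sharp for the rigid wavepackets of \cite{BB+} (Corollary \ref{cor:airy}).
\end{itemize}
After fixing notation in \S\ref{sec:not}, we give a simple form of (ii) in \S\ref{sec:simple} and discuss it in \S\ref{sec:effects}.

\subsection{Notations}\label{sec:not}
We set $h=\sqrt\eps$ and $H=h^{-1}\Di$, so that $\Psi(t)=e^{-itH/h}\Psi(0)$. Inner products are antilinear in the first argument, $\lr{t}=(1+t^2)^{1/2}$, $\sigma=(\sigma_1,\sigma_2)$ and $U_{j,\alpha}=e^{-i\alpha\sigma_j/2}$. Constants never depend on $\eps$ or $t$.

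We parametrize $\Gamma$ by arclength, $s\mapsto y(s)$, with
\[
n=\frac{\nabla\kappa}{|\nabla\kappa|}=\matrice{-\sin\theta\\ \cos\theta},\qquad y'=\tau=-\matrice{\cos\theta\\ \sin\theta},\qquad K=\theta'.
\]
If $\Gamma$ is a loop, $L$ is its length and $\Phi=\int_0^LA(y)\cdot\tau\,ds$ is the magnetic flux. As in \cite{BBD}, we use the following functions of $s$, with $B$ and $\nabla\kappa$ evaluated at $y(s)$:
\begin{equation}\label{eq:coef}
r=|\nabla\kappa|,\quad \rho=\sqrt{r^2+B^2},\quad c=\frac r\rho,\quad \gamma=\frac B{\rho^2},\quad \varphi=\arctan\frac Br .
\end{equation}
The travel time is $\mathsf t(s)=\int_0^s ds'/c(s')$. We define $s_t$ by $\mathsf t(s_t)=t$. The point $y_t=y(s_t)$ solves $\dot y_t=c\tau$: it is the trajectory found in \cite{BBD}.

Points near $\Gamma$ are written $x=y(s)+p\,n(s)$ with $|p|<4p_0$, where $p_0$ is small and fixed. We choose a real cutoff $\eta\in C_c^\infty((-2p_0,2p_0))$ equal to $1$ on $[-p_0,p_0]$. The gauge function and the transverse profile at energy $E$ are
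\begin{align}
\chi(s,p)&=\int_0^sA(y(s'))\cdot\tau(s')\,ds'+\int_0^pA\big(y(s)+p'n(s)\big)\cdot n(s)\,dp',\label{eq:chi}\\
\phi_0(s,E,z)&=\Big(\frac{\rho}{4\pi c^2}\Big)^{1/4}e^{-\frac\rho2(z-\gamma E/c)^2}\,U_{2,\varphi}\matrice{1\\-1}.\label{eq:phi0}
\end{align}
For $f\in\mathcal S(\R)$, the straight edge state at $y(s_0)$ with profile $f$ is
\begin{equation}\label{eq:straight}
\Psi_{s_0}[f](x)=\frac{e^{i\chi/\eps}}{\sqrt{2\pi\eps}}\,U_{3,\theta(s_0)}\int_\R e^{iE\,\tau(s_0)\cdot Z/c(s_0)}\phi_0\big(s_0,E,n(s_0)\cdot Z\big)f(E)\,dE,
\end{equation}
where $Z=(x-y(s_0))/h$. This formula is used for $|x-y(s_0)|<p_0$, with $s$ near $s_0$, and $\Psi_{s_0}[f]=0$ elsewhere. By Plancherel's formula, $\|\Psi_{s_0}[f]\|_{L^2}=\|f\|_{L^2}+O(\eps^\infty)$. Up to normalization and to $O_{L^2}(\eps^{1/2})$, the states $\Psi_0[f]$ are the initial data of \cite{BBD}, where the Fourier variable is $-E/c(0)$.

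\subsection{Simplified main result}\label{sec:simple}
Our results for infinite times use a global assumption:
\begin{equation}\label{eq:G}
\begin{gathered}
|\kappa(x)|\ge C^{-1}\min\big(1,d(x,\Gamma)\big)\quad\text{for all }x\in\R^2;\\
\text{if $\Gamma$ is unbounded,}\quad |s-s'|\le C|y(s)-y(s')|\quad\text{for all }s,s'\in\R .
\end{gathered}
\end{equation}
The first line says that the bulk is insulating. The second keeps distant parts of $\Gamma$ apart. Both hold if $\kappa=x_2-F(x_1)$ with $F'\in C_b^\infty$, so periodic, quasiperiodic and disordered interfaces are allowed. We also set
\[
E_*=\inf_s\sqrt{2\rho(s)}.
\]

\begin{theo}\label{thm:intro}
Assume that $\Gamma$ is unbounded and that \eqref{eq:G} holds. Let $f\in C_c^\infty((-E_*,E_*))$, and let $\Psi$ solve \eqref{eq:D} with $\Psi(0)=\Psi_0[f]$. For small $\eps$ there is a real function
\[
k_\eps(s,E)=\frac E{c(s)}+\sqrt\eps\,k_1(s,E)+O(\eps),
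\]
with $k_1$ given by \eqref{eq:k1}, such that uniformly for $t\in\R$,
\begin{equation}\label{eq:intro}
\Psi(t)=\frac{\eta(p)e^{i\chi/\eps}}{\sqrt{2\pi\eps}}\,U_{3,\theta(s)}\int e^{\frac i{\sqrt\eps}\left(\int_0^sk_\eps(s',E)ds'-tE\right)}\phi_0\Big(s,E,\frac p{\sqrt\eps}\Big)f(E)\,dE+O_{L^2}(\eps^{1/2}).
\end{equation}
Moreover, for all $t\in\R$ and $R\ge1$,
\begin{equation}\label{eq:ball}
\|\Psi(t)\|_{L^2(\{|x-y_t|\ge R\sqrt\eps\lr t\})}\le C\big(R^{-1}+\eps^{1/2}\big).
\end{equation}
\end{theo}

Theorem \ref{thm:line} gives \eqref{eq:intro} to every order in $\eps$ and for profiles that are merely in $L^2$.

\subsection{Effects at long times}\label{sec:effects}
By \eqref{eq:intro} and \eqref{eq:ball}, the magnetic slowdown is permanent. Apart from an error of order $\eps^{1/2}$, the packet is never reflected and never leaks into the bulk. It moves at the speed $c$, up to a relative error of order $\eps^{1/2}$. Its length may grow like $\sqrt\eps\,|t|$, so it may eventually cover many bends of $\Gamma$. An expansion around the single point $y_t$ is not suited to that regime.

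The phase has an expansion $E/c+hk_1+h^2k_2+\cdots$, in which $k_j$ is a polynomial in $E$ that matters from times of order $h^{1-j}$ on. The term $k_1$ contains the dispersion found in \cite{BBD}. When $B=0$ it vanishes, but $k_2$ contains $K^2E^3/(2r^2)$, which is the origin of (iii). On a loop, the Aharonov--Bohm phase $\Phi/\eps$ enters a quantization rule for the eigenvalues; see \eqref{eq:Theta}.

The results for infinite times have two limitations. The last correction to the phase comes from a fixed point argument and has no closed form. Also, they say nothing about energies beyond $E_*$, where other modes can propagate. Theorem \ref{thm:poly} has neither limitation, and it does not use \eqref{eq:G}.

\subsection{Strategy of proof}
We solve the stationary equation $(H-E)w=0$ uniformly along $\Gamma$ and then superpose energies. Time enters only through the factor $e^{-itE/h}$.
\begin{itemize}
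\item[\textbf{1.}] In \S\ref{sec:normal} we write the stationary equation as an evolution in $s$. In \S\ref{sec:model} we invert its leading part.
\item[\textbf{2.}] In \S\ref{sec:transport} we solve it to all orders, with the current along $\Gamma$ normalized to one. All terms that grow with $s$ go into a real phase, and the amplitude stays bounded.
\item[\textbf{3.}] In \S\ref{sec:error} we prove that superposition in $E$ is bounded on $L^2$. The factor $e^{-itE/h}$ does not change $L^2$ norms, and \eqref{eq:new} follows.
\item[\textbf{4.}] In \S\ref{sec:exact} we make $H-E$ invertible by damping the edge mode. We then cancel the damping with a change of phase, which solves a quadratic equation. This yields exact generalized eigenfunctions, and we prove that they are complete.
\item[\textbf{5.}] In \S\ref{sec:uniform} we deduce the estimates that are uniform in time.
\end{itemize}
Two examples are worked out in \S\ref{sec:ex}.

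\subsection{Related literature}
Edge states along curved domain walls were constructed for $B=0$ in \cite{BB+}, for times $\ll\eps^{-1/2}$; see also \cite{HXZ}. Drouot \cite{D22} treated general Dirac symbols, including magnetic ones, and Vacelet \cite{V} described the propagation of semiclassical measures. These two works concern times independent of $\eps$. Frantz and Vacelet \cite{FV} adapted \cite{BB+} to nearby and singular interfaces with $B=0$. Their remainder is stated with a single factor $|t|$, but their expansion starts with the rigid profile of \cite{BB+}. By Corollary \ref{cor:airy}, on a loop that profile is no longer accurate at times of order $\eps^{-1/2}$.

The ansatz closest to ours is that of Bal \cite{B24}, who superposes WKB states in tubular coordinates, for $B=0$ and for all transverse modes, up to times $\ll\eps^{-1/2}$. We take this starting point from \cite{B24}, and the spinor rotations and the model operator from \cite{BBD}. Placing all corrections in the phase is the idea of the phase-integral method for ordinary differential equations \cite{FF}. Superpositions of stationary solutions were used for large times in one-dimensional scattering by Joye and Marx \cite{JM}. Errors that are linear in time and of arbitrary order in $\eps$ are familiar from space-adiabatic theory \cite{PST}.

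Global results without a small parameter are known for asymptotically straight walls. Chen and Bal \cite{CB} developed scattering theory for decaying perturbations of a straight wall. Drouot \cite{D26} constructed reflectionless states, at all but a discrete set of energies in a window, for nonmagnetic walls that are straight outside a compact set. Both works use conservation of the current, as we do. In our setting there is no model operator at infinity, and the construction of \S\ref{sec:fixed} takes the place of scattering theory. To our knowledge, Theorems \ref{thm:line} and \ref{thm:loop} are the first semiclassical descriptions of these edge states that are uniform in time.

In \S\ref{sec:complete} we use positivity of the current to exclude singular spectrum. This is Mourre's idea \cite{M}, applied to Hall edges in \cite{DP,FGW}. We also use the conjugation arguments of \cite{AC,CT}. Eigenvalue asymptotics on closed edges for other magnetic models can be found in \cite{BLRS,FHKR}.

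\section{Gauge transformation and normal form}\label{sec:normal}

This section rewrites $H-E$ in coordinates adapted to the whole of $\Gamma$.

\subsection{Tubular coordinates}
For $x,y\in\Gamma$, Taylor's formula for $\kappa$ and \eqref{eq:trans} give $|n(y)\cdot(x-y)|\le C|x-y|^2$. Hence $y$ is the unique point of $\Gamma$ nearest to $y+p\,n(y)$ when $|p|<1/(2C)$. For small $p_0$, it follows that $(s,p)$ are coordinates on the tube $\{d(x,\Gamma)<4p_0\}$, with $s$ taken modulo $L$ for a loop. Since $n'=K\tau$,
\[
dx=g\,ds\,dp,\qquad \nabla=g^{-1}\tau\,\p_s+n\,\p_p,\qquad g=1+Kp\in[\tfrac12,2].
\]
The function $K$ and the functions \eqref{eq:coef} belong to $C_b^\infty(\R)$. Moreover $c\le1$, and $\rho$ and $c$ are bounded below by positive constants.

The operator $H$ is essentially self-adjoint on $C_c^\infty(\R^2,\C^2)$ \cite{C}. Its domain is therefore $\Dom H=\{u\in L^2:Hu\in L^2\}$, which is contained in $H^1_{\rm loc}$ by ellipticity.

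\subsection{Normal form}
For a function $b(s,z)$, we set
\[
\UU b=h^{-1/2}e^{i\chi/\eps}\,U_{3,\theta(s)}\,b(s,p/h),\qquad a(s,p)=\int_0^p(Bg)(s,p')\,dp' .
\]
For each $s$, the map $\UU$ is an isometry from $L^2(dz)$ to $L^2(dp)$.

\begin{lemm}\label{lem:normal}
On the tube, $g(H-E)\,\UU b=\UU(-\sigma_1hD_s+M)b$, where, with $p=hz$,
\begin{equation}\label{eq:M}
M=\tfrac12\sigma_2(gD_z+D_zg)+\frac ah\sigma_1+\frac{g\kappa}h\sigma_3-Eg .
\end{equation}
\end{lemm}

\begin{proof}
By \eqref{eq:chi}, the one-form $A\cdot dx-d\chi$ has no $dp$ component and vanishes at $p=0$. Its differential is $Bg\,dp\wedge ds$, so it equals $a\,ds$. Conjugation by $U_{3,\theta}$ turns $\sigma\cdot\tau$, $\sigma\cdot n$ and $D_s$ into $-\sigma_1$, $\sigma_2$ and $D_s-\frac K2\sigma_3$. Conjugation by $e^{i\chi/\eps}U_{3,\theta}$ therefore turns $\Di$ into
\[
-g^{-1}\sigma_1\big(\eps D_s-\tfrac{\eps K}2\sigma_3-a\big)+\sigma_2\,\eps D_p+\kappa\sigma_3 .
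\]
We multiply by $g/h$ and use $\sigma_1\sigma_3=-i\sigma_2$ and $gD_z-\frac i2hK=\frac12(gD_z+D_zg)$.
\end{proof}

For $J\ge1$, Taylor's formula gives $M=\sum_{j\le J}h^jM_j+O(h^{J+1}|z|^{J+2})$ on the tube. The remainder is a multiplication operator independent of $E$. The operators $M_j$ are symmetric in $L^2(dz)$, and
\begin{equation}\label{eq:Mj}
\begin{aligned}
M_0&=\sigma_2D_z+z(B\sigma_1+r\sigma_3)-E,\\
M_1&=\tfrac K2\sigma_2(zD_z+D_zz)+z^2(a_2\sigma_1+m_2\sigma_3)-EKz,
\end{aligned}
\end{equation}
where $a_2=\frac12(\p_pB+KB)$ and $m_2=\frac12\p_p^2\kappa+Kr$ are evaluated at $p=0$. For $j\ge2$, $M_j$ is $z^{j+1}$ times a combination of $\sigma_1$ and $\sigma_3$ with coefficients in $C_b^\infty(\R_s)$.

\section{Inversion of the leading operator}\label{sec:model}

Replacing $hD_s$ by $\xi\in\R$ and $M$ by $M_0$ leads to the operators on $L^2(\R_z,\C^2)$
\[
T(\xi)=-\xi\sigma_1+\sigma_2D_z+z(B\sigma_1+r\sigma_3),\qquad T_0=T(E/c)-E,
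\]
which depend on $s$. The current along $\Gamma$ is the Hermitian form
\[
[b,b']=-\lr{b,\sigma_1b'}_{L^2(dz)}.
\]
Let $\PP_0$ be the set of polynomials in $E$ with coefficients in $C_b^\infty(\R_s)$; for a loop we require the coefficients to be $L$-periodic. Let $\PP$ be the set of functions $P\,e^{-\frac\rho2(z-\gamma E/c)^2}$, where $P$ is a $\C^2$-valued polynomial in $z$ with coefficients in $\PP_0$. The operators $\p_s$, $\p_E$, $\p_z$ and $M_j$ preserve $\PP$. The inner product in $z$ of two elements of $\PP$ lies in $\PP_0$.

\begin{lemm}\label{lem:model}
{\rm (a)} We have $T_0\phi_0=0$, $\|\phi_0\|^2=1/c$ and $[\phi_0,\phi_0]=1$.

{\rm (b)} If $b\in\PP$ and $\lr{\phi_0,b}=0$, then $T_0u=b$ has a solution $u\in\PP$ with $\lr{\phi_0,u}=0$.

{\rm (c)} Let $I\subset(-E_*,E_*)$ be compact. For all $s,\xi\in\R$, $E\in I$ and $b\in\mathcal S(\R,\C^2)$,
\[
\|b\|\le C\|(T(\xi)-E)b\|+C\,\big|[\phi_0(s,E,\cdot),b]\big| .
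\]
\end{lemm}

\begin{proof}
1. Let $\be_\pm=2^{-1/2}U_{2,\varphi}(1,\pm1)^t$. In the orthonormal basis $(\be_+,\be_-)$,
\begin{equation}\label{eq:basis}
\sigma_1=\matrice{c&B/\rho\\ B/\rho&-c},\qquad \sigma_2=\matrice{0&i\\-i&0},\qquad \sigma_3=\matrice{-B/\rho&c\\ c&B/\rho}.
\end{equation}
With $\zeta=z-\gamma\xi$ and $\fa=\p_z+\rho\zeta$, we obtain
\[
T(\xi)=\matrice{-c\xi&\fa\\ \fa^*&c\xi},\qquad T(\xi)^2=c^2\xi^2+\matrice{\fa\fa^*&0\\0&\fa^*\fa}.
\]
The Hermite functions $G_m=(\fa^*)^me^{-\rho\zeta^2/2}$ form an orthogonal basis of $L^2(\R)$, with $\fa G_0=0$ and $\fa G_{m+1}=2\rho(m+1)G_m$. For $\xi=E/c$ we have $\phi_0=c^{-1/2}\|G_0\|^{-1}G_0\,\be_-$. This gives (a).

2. The equation $T_0u=b$ reads $\fa^*u_+=b_-$ and $\fa u_-=b_++2Eu_+$. The components of elements of $\PP$ are the finite combinations of the $G_m$ with coefficients in $\PP_0$. By assumption $b_-$ has no $G_0$ term, so we can solve the first equation. We then solve the second with no $G_0$ term in $u_-$. This gives (b).

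3. Write $b=\alpha\,\phi_0(s,c\xi,\cdot)+b'$ as an orthogonal sum. The operator $T(\xi)$ preserves this decomposition, and $\|T(\xi)b'\|^2\ge2\rho\|b'\|^2$. Hence
\[
\|(T(\xi)-E)b\|^2\ge|\alpha|^2|c\xi-E|^2+(E_*-|E|)^2\|b'\|^2 .
\]
Since $\|\p_E\phi_0\|$ is bounded, $\|\phi_0(s,c\xi,\cdot)-\phi_0(s,E,\cdot)\|\le C|c\xi-E|$. Therefore
\[
\|b-\alpha\,\phi_0(s,E,\cdot)\|\le C\|(T(\xi)-E)b\|.
\]
By (a), the same bound holds for $|\alpha-[\phi_0(s,E,\cdot),b]|$. This gives (c).
\end{proof}

\section{Transport equations}\label{sec:transport}

We look for solutions of $(-\sigma_1hD_s+M)b=0$ of the form $b=e^{\frac ih\int_0^sk}\phi$, expanding both $k$ and $\phi$ in powers of $h$.

\subsection{Solving the hierarchy}

\begin{prop}\label{prop:formal}
There are real $k_j\in\PP_0$ and $\phi_j\in\PP$, with $k_0=E/c$ and $\phi_0$ given by \eqref{eq:phi0}, such that the formal series $k=\sum h^jk_j$ and $\phi=\sum h^j\phi_j$ satisfy
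\begin{equation}\label{eq:formal}
\Big(-\sigma_1(hD_s+k)+\sum_jh^jM_j\Big)\phi=0,\qquad[\phi,\phi]=1 .
\end{equation}
Moreover,
\begin{equation}\label{eq:k1}
k_1=\frac1c\Big(\frac{\fb}{2\rho}+\gamma\,(cK+\gamma\fb)\frac{E^2}{c^2}\Big),\qquad \fb=\frac c2\Big(\p_pB-B\frac{\Delta\kappa}r\Big)\Big|_{p=0}.
\end{equation}
\end{prop}

\begin{proof}
1. Order zero is Lemma \ref{lem:model}(a). At order $j\ge1$, the first equation is
\begin{equation}\label{eq:hier}
T_0\phi_j=k_j\sigma_1\phi_0-F_j,\qquad F_j=-\sigma_1D_s\phi_{j-1}+\sum_{l=1}^jM_l\phi_{j-l}-\sum_{l=1}^{j-1}k_l\sigma_1\phi_{j-l}.
\end{equation}
By induction $F_j\in\PP$. We set $k_j=-\lr{\phi_0,F_j}$. The right side is then orthogonal to $\phi_0$, and Lemma \ref{lem:model}(b) provides $\phi_j$. The coefficient of $h^j$ in $[\phi,\phi]$ is a real element of $\PP_0$. Adding $\alpha\phi_0$ to $\phi_j$, with $\alpha\in\PP_0$ real, changes it by $2\alpha$. We choose $\alpha$ so that it vanishes.

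2. Pair the first equation of \eqref{eq:formal} with $\phi$ and take imaginary parts. Since the $M_j$ are symmetric, we get $(\Im k)[\phi,\phi]-\frac h2\p_s[\phi,\phi]=0$. Thus every $k_j$ is real.

3. The function $\phi_0$ is real, so $[\phi_0,\p_s\phi_0]=\frac12\p_s[\phi_0,\phi_0]=0$ and $k_1=-\lr{\phi_0,M_1\phi_0}$. The probability density $c|\phi_0|^2$ has mean $\gamma E/c$ and variance $1/(2\rho)$. By \eqref{eq:Mj} and \eqref{eq:basis},
\[
c\,k_1=\Big(ca_2-\frac B\rho m_2\Big)\Big(\frac1{2\rho}+\frac{\gamma^2E^2}{c^2}\Big)+\frac{K\gamma E^2}c .
\]
Finally $\Delta\kappa=\p_p^2\kappa+Kr$ on $\Gamma$, which gives $ca_2-Bm_2/\rho=\fb$.
\end{proof}

This recursion involves no integration in $s$. That is why its terms do not grow along $\Gamma$.

\subsection{Quasimodes}
From now on we fix $J\ge1$ and set
\[
k^J=\sum_{j\le J}h^jk_j,\qquad \phi^J=\sum_{j\le J}h^j\phi_j,\qquad S(s,E)=\int_0^sk^J(s',E)\,ds',
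\]
\[
v_E=\eta(p)\,\UU\phi^J,\qquad w_E=e^{iS/h}v_E,\qquad (H-E)w_E=e^{iS/h}\fr_E .
\]

\begin{lemm}\label{lem:quasi}
For each $m$ there are $C$ and $N$ such that for all $s,E\in\R$ and $h\le1$,
\[
\|\p_E^mv_E\|_{L^2(dp)}\le C\lr E^N,\qquad 
\|\p_E^m\fr_E\|_{L^2(dp)}+\Big|\p_E^m\Big(\int\lr{\sigma\cdot\tau\,w_E,w_E}\,dp-1\Big)\Big|\le Ch^{J+1}\lr E^N .
\]
\end{lemm}

\begin{proof}
Elements of $\PP$ have $L^2(dz)$ norms that are bounded by a power of $\lr E$, uniformly in $s$. This gives the first bound. By Lemma \ref{lem:normal},
\[
g\,\fr_E=\UU\big(-\sigma_1(hD_s+k^J)+M\big)\big(\eta(hz)\phi^J\big).
\]
The terms of order at most $J$ cancel by \eqref{eq:formal}, and $|\eta'(hz)|+|1-\eta(hz)|\le C|hz|^{J+1}$. What remains is $h^{J+1}$ times a finite combination of elements of $\PP$, with bounded coefficients independent of $E$. The integral in the statement equals $[\eta\phi^J,\eta\phi^J]$, and we treat it in the same way using $[\phi,\phi]=1$.
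\end{proof}

For a loop, $w_E$ is defined for $s\in\R$ and need not be periodic. After one turn, $\chi$ increases by $\Phi$ and $\theta$ by $\pm2\pi$, so that $U_{3,\theta}$ changes sign. Thus
\begin{equation}\label{eq:Theta}
w_E(s+L,p)=e^{i\Theta(E)}w_E(s,p),\qquad \Theta(E)=\frac{S(L,E)}h+\frac\Phi\eps+\pi .
\end{equation}

\section{Wavepackets and error estimates}\label{sec:error}

\subsection{Construction of the wavepacket}\label{sec:constr}
Let $d\ge1$ bound the degrees of $k_1,\dots,k_J$, let $\delta_0=1/(2d)$, and let $I_h=(-4h^{-\delta_0},4h^{-\delta_0})$. On $\R\times I_h$, the function $k^J-E/c$ is $O(h^{1/2})$ with all its derivatives in $E$. Since $c\le1$, for small $h$ the function $k=k^J$ satisfies there
\begin{equation}\label{eq:nondeg}
\p_Ek\ge\tfrac12,\qquad|\p_E^mk|\le C_m\quad(m\ge1).
\end{equation}
If $\Gamma$ is unbounded, let $\mu$ be the Lebesgue measure on $I_h$. If $\Gamma$ is a loop, let $E_n\in I_h$ be the solutions of $\Theta(E_n)=2\pi n$, $n\in\Z$, and set
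\begin{equation}\label{eq:mu}
\mu=\sum_n\frac{2\pi}{\Theta'(E_n)}\,\delta_{E_n}=\sum_{l\in\Z}e^{il\Theta(E)}\,dE .
\end{equation}
The second equality is Poisson's formula, valid on $C_c^2(I_h)$. In both cases $w_E$ is a smooth function on $\R^2$ for $\mu$-almost every $E$. Since $\Theta'$ is comparable to $1/h$, unit intervals have bounded $\mu$-measure.

Fix $\beta\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and write $f^h(E)=\beta(h^{\delta_0}E)f(E)$. Our wavepacket is
\begin{equation}\label{eq:PsiJ}
\Psi^J(t)=\frac1{\sqrt{2\pi h}}\int e^{-itE/h}\,w_E\,f^h(E)\,d\mu(E).
\end{equation}

\subsection{Functional setting}
We cut the tube into strips and define a Banach space $\XX$ by
\[
\Omega_m=\{x:\ mh\le s(x)<(m+1)h\},\qquad\|u\|_\XX=h^{-1/2}\sup_m\|u\|_{L^2(\Omega_m)} .
\]
For a loop we take $s(x)\in[0,L)$. Note that $\|u\|_\XX\le\sqrt2\sup_s\|u\|_{L^2(dp)}$. In \S\ref{sec:fixed} we will extend $s$ to $\R^2$. The definition of $\XX$ and the next lemma then apply on the whole plane.

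\begin{lemm}\label{lem:L2}
Let $k$ be real and satisfy \eqref{eq:nondeg} on $\R\times I'$, where $I'\subset I_h$ is an open interval; for a loop, let $k=k^J$. Let $E\mapsto b_E$ belong to $C_c^2(I',\XX)$, with $\|\p_E^jb_E\|_\XX\le\lr E^{-1}$ for $j\le2$. Then
\[
\Big\|h^{-1/2}\int e^{\frac ih\int_0^{s}k(s',E)ds'}\,b_E\,f(E)\,d\mu(E)\Big\|_{L^2}\le C\|f\|_{L^2(\mu)},
\]
where $C$ depends only on the constants in \eqref{eq:nondeg}.
\end{lemm}

\begin{proof}
Let $\mathcal A$ be the operator on the left and $\mathcal A_m=1_{\Omega_m}\mathcal A$. By Schur's test for the block matrix of $\mathcal A\mathcal A^*$, it suffices to bound $\sup_m\sum_{m'}\|\mathcal A_m\mathcal A_{m'}^*\|$. On $\Omega_m\times\Omega_{m'}$, the kernel of $\mathcal A_m\mathcal A_{m'}^*$ is
\[
h^{-1}\int e^{i\vartheta}\,b_E(x)b_E(x')^*\,d\mu(E),\qquad\vartheta=\frac1h\int_{s(x')}^{s(x)}k(s',E)\,ds' .
\]
By \eqref{eq:nondeg}, $|\p_E\vartheta|\ge|s(x)-s(x')|/(2h)$ and $|\p_E^2\vartheta|+|\p_E^3\vartheta|\le C|\p_E\vartheta|$.

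Suppose that $\Gamma$ is unbounded. Integrating by parts twice when $|m-m'|\ge2$, we bound the kernel by
\[
\frac C{h\lr{m-m'}^2}\sum_{j,j'\le2}\int|\p_E^jb_E(x)|\,|\p_E^{j'}b_E(x')|\,dE .
\]
By Minkowski's inequality, its Hilbert--Schmidt norm is at most $C\lr{m-m'}^{-2}\int\lr E^{-2}dE$. This is summable in $m'$.

For a loop we use \eqref{eq:mu}. Up to a constant of modulus one, the factor $e^{il\Theta}$ replaces $s(x)$ by $s(x)+lL$ in $\vartheta$. The same argument gives the bound $C\sum_l\lr{m-m'+lL/h}^{-2}$. Its sum over $0\le m'<L/h$ is bounded uniformly in $m$ and $h$.
\end{proof}

\subsection{Main approximation result}

\begin{theo}\label{thm:poly}
Assume only that $\nabla A,\nabla\kappa\in C_b^\infty$ and that \eqref{eq:trans} holds. For every $J\ge1$ there are $C_J$, $N$ and $\eps_0>0$ with the following property. Let $\eps\le\eps_0$ and $f\in L^2(\mu)$, let $\Psi^J$ be given by \eqref{eq:PsiJ}, and let $\Psi$ solve \eqref{eq:D} with $\Psi(0)=\Psi^J(0)$. Then for all $t\in\R$,
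\[
\|\Psi(t)-\Psi^J(t)\|_{L^2}\le C_J\,|t|\,\eps^{J/2}\,\big\|\lr E^Nf\big\|_{L^2(\mu)} .
\]
\end{theo}

For $f\in\mathcal S(\R)$, the last norm is bounded uniformly in $\eps$.

\begin{proof}
We have
\[
(hD_t+H)\Psi^J(t)=\frac1{\sqrt{2\pi h}}\int e^{iS/h}\,\fr_E\;e^{-itE/h}f^h(E)\,d\mu(E).
\]
By Lemma \ref{lem:quasi}, if $N$ is large, Lemma \ref{lem:L2} applies to a fixed multiple of
\[
b_E=h^{-J-1}\beta(h^{\delta_0}E/2)\lr E^{-N}\fr_E.
\]
Since $|e^{-itE/h}|=1$, we get $\|(hD_t+H)\Psi^J(t)\|\le Ch^{J+1}\|\lr E^Nf\|_{L^2(\mu)}$ for every $t$. The same argument with $v_E$ in place of $\fr_E$ shows that $\Psi^J$ is $C^1$ in time with values in $L^2$. It is then continuous with values in $\Dom H$. By Duhamel's formula and unitarity, the error is at most $h^{-1}|t|$ times the bound on $(hD_t+H)\Psi^J$.
\end{proof}

\subsection{Initial data}
The next lemma shows that $\Psi^J(0)=\Psi_0[f]+O_{L^2}(\eps^{1/2})$ for $f\in\mathcal S(\R)$. Consequently the solution with initial value $\Psi_0[f]$ equals $\Psi^J(t)+O_{L^2}(\eps^{1/2})$ for $|t|\le\eps^{-(J-1)/2}$.

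\begin{lemm}\label{lem:init}
Uniformly for $s_0\in\R$ and for $f$ in a bounded subset of $\mathcal S(\R)$,
\[
\frac1{\sqrt{2\pi h}}\int e^{\frac ih\int_{s_0}^sk(s',E)ds'}\,v_E\,f^h(E)\,d\mu(E)=\Psi_{s_0}[f]+O_{L^2}(h)
\]
when $k=k^J$. If $\Gamma$ is unbounded, this also holds for $k=k^J+\omega$, where $\omega$ is real and is $O(h)$ with all its derivatives in $E$, uniformly on $\R\times\operatorname{supp}f$.
\end{lemm}

\begin{proof}
Assume first that $\Gamma$ is unbounded, and write $s=s_0+hq$ and $p=hz$. For $\lambda\in[0,1]$, let $V_\lambda(q,z)=\int e^{i\vartheta_\lambda}b_\lambda f^h\,dE$, where
\begin{align*}
\vartheta_\lambda&=(1-\lambda)\frac{qE}{c(s_0)}+\lambda\int_0^qk(s_0+hq',E)\,dq',\\
b_\lambda&=(1-\lambda)\phi_0(s_0,E,z)+\lambda\phi^J(s_0+hq,E,z).
\end{align*}
The left side of the statement is $(2\pi\eps)^{-1/2}\eta\,e^{i\chi/\eps}U_{3,\theta(s)}V_1$.

By \eqref{eq:nondeg}, $|\p_E\vartheta_\lambda|\ge|q|/2$ and $|\p_E^m\vartheta_\lambda|\le C_m|q|$ for $m\ge1$. The amplitude of $\p_\lambda V_\lambda$ is $(ib_\lambda\p_\lambda\vartheta_\lambda+\p_\lambda b_\lambda)f^h$. For every $l$, it is $O(h\lr q^2\lr z^{-l}\lr E^{-2})$ with all its derivatives in $E$. Repeated integration by parts gives
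\[
V_1-V_0=O\big(h\lr q^{-l}\lr z^{-l}\big)\quad\text{for every }l.
\]
The function $V_0$ is bounded in $\mathcal S(\R^2)$, and it changes by $O(h^\infty)$ in that space when $f^h$ is replaced by $f$. The region $|x-y(s_0)|\ge p_0$ therefore contributes $O(h^\infty)$. In the remaining ball,
\[
(q,z)=\big(\tau(s_0)\cdot Z,\ n(s_0)\cdot Z\big)+O(h|Z|^2),\qquad\theta(s)=\theta(s_0)+O(h|Z|).
\]
Since $p_0$ is small, these substitutions cost $O_{L^2}(h)$, and they produce \eqref{eq:straight}.

For a loop, \eqref{eq:Theta} and \eqref{eq:mu} show that the left side is the sum of the translates $s\mapsto s+lL$, $l\in\Z$, of the expression just studied. On $|s-s_0|\le L/2$, the terms with $l\ne0$ add up to $O(h^\infty)$ by the decay of $V_1$.
\end{proof}

\section{Exact edge states}\label{sec:exact}

In this section we assume \eqref{eq:G} and fix a compact interval $I\subset(-E_*,E_*)$. We take $E\in I$, and $h$ small depending on $I$ and $J$.

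\subsection{The edge amplitude}
We measure the component of a function $u$ along the edge mode by
\[
R_Eu(s)=\int\lr{\sigma\cdot\tau\,w_E,u}(s,p)\,dp .
\]
By Lemma \ref{lem:quasi}, $R_E$ is uniformly bounded from $L^2(\R^2)$ to $L^2(ds)$, and $R_Ew_E=1+O(h^{J+1})$. It commutes with multiplication by functions of $s$. For a loop, $|R_Eu|$ is periodic and norms are taken over one period.

For $u\in H^1_{\rm loc}$ we have $-ih\operatorname{div}\lr{w_E,\sigma u}=\lr{w_E,(H-E)u}-\lr{(H-E)w_E,u}$. Moreover $g\operatorname{div}V=\p_s(V\cdot\tau)+\p_p(gV\cdot n)$. Integrating in $p$ gives
\begin{equation}\label{eq:wr}
hD_sR_Eu=\int\Big(\lr{w_E,(H-E)u}-\lr{(H-E)w_E,u}\Big)g\,dp .
\end{equation}
Hence, for almost every $s$,
\begin{equation}\label{eq:wr2}
|hD_sR_Eu|\le C\|(H-E)u\|_{L^2(dp)}+Ch^{J+1}\|u\|_{L^2(dp)} .
\end{equation}
The next estimate expresses that no other mode propagates at energy $E$.

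\begin{lemm}\label{lem:key}
For all $E\in I$ and $u\in\Dom H$,
\begin{equation}\label{eq:key}
\|u\|\le C\|(H-E)u\|+C\|R_Eu\|_{L^2(ds)} .
\end{equation}
\end{lemm}

\begin{proof}
By density we may take $u\in C_c^\infty$. Let $\ell=h^{2/3}$.

1. Suppose that $u=\UU b$ is supported in $\{|s-s_0|\le2\ell,\ |p|\le2\ell\}$. Let $\mathcal T=T(hD_s)-E$, with coefficients frozen at $s_0$. Lemma \ref{lem:model}(c) and the Fourier transform in $s$ give
\begin{equation}\label{eq:frozen}
\|b\|\le C\|\mathcal Tb\|+C\big\|[\phi_0(s_0,E,\cdot),b]\big\|_{L^2(ds)} .
\end{equation}
By \eqref{eq:M}, on the support of $b$ we have $-\sigma_1hD_s+M-\mathcal T=O(\ell)D_z+O(\ell^2/h)$. Also
\[
\|D_zb\|\le\|(-\sigma_1hD_s+\sigma_2D_z)b\|\le\|\mathcal Tb\|+C(\ell/h)\|b\|.
\]
Lemma \ref{lem:normal} then yields $\|\mathcal Tb\|\le C\|(H-E)u\|+Ch^{1/3}\|b\|$. Next, $|R_Eu|=|[\eta\phi^J,b]|$, and $\eta\phi^J(s,E,\cdot)-\phi_0(s_0,E,\cdot)$ is $O(\ell)$ in $L^2(dz)$ for $|s-s_0|\le2\ell$. Inserting these bounds in \eqref{eq:frozen} gives \eqref{eq:key}, uniformly in $s_0$.

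2. Suppose that $u$ is supported in $\{d(x,\Gamma)\ge\ell\}$. The anticommutator of $\sigma\cdot(\eps D-A)$ and $\kappa\sigma_3$ is $-i\eps(\sigma\cdot\nabla\kappa)\sigma_3$. By \eqref{eq:G},
\[
\|Hu\|^2\ge h^{-2}\|\kappa u\|^2-C\|u\|^2\ge\big(C^{-1}h^{-2/3}-C\big)\|u\|^2 .
\]
Thus $\|u\|\le\|(H-E)u\|$.

3. Take quadratic partitions of unity $\eta_{\rm in}^2+\eta_{\rm out}^2=1$ on $\R^2$ and $\sum_j\eta_j(s)^2=1$ on $\Gamma$, with gradients $O(1/\ell)$ and bounded overlap. We choose $\eta_{\rm in}$ equal to $1$ for $|p|\le\ell$ and supported in $|p|\le2\ell$, and each $\eta_j$ supported in an interval of length $4\ell$. Apply step 1 to $\eta_j\eta_{\rm in}u$ and step 2 to $\eta_{\rm out}u$, and add the squares. The commutators with $H$ are $O(h/\ell)$, so
\[
\|u\|\le C\|(H-E)u\|+Ch^{1/3}\|u\|+C\|R_E\,\eta_{\rm in}u\| .
\]
Finally $\|R_E(1-\eta_{\rm in})\|\le Ch/\ell$, because $z\phi^J$ is bounded in $L^2(dz)$. For small $h$ we absorb the error terms in the left side.
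\end{proof}

\subsection{Correction of the phase}\label{sec:fixed}
For the rest of \S\ref{sec:exact}, $\Gamma$ is unbounded. The function $s(x)$ is Lipschitz on $\{|p|\le3p_0\}$ for the Euclidean distance. For points at distance at most $p_0$ this follows from $|\nabla s|\le2$, and for the others from \eqref{eq:G}. We extend it to a real Lipschitz function on $\R^2$, still written $s$, and set
\[
\Sigma=\sigma\cdot\nabla s\in L^\infty(\R^2).
\]
Then $[H,F(s)]=-ihF'(s)\Sigma$ for $F\in C^1(\R)$. On the support of $w_E$ we have $\Sigma=g^{-1}\sigma\cdot\tau$, so that $R_E^*\alpha=\alpha(s)\Sigma w_E$.

Suppose that $(H-E)u=0$ and that $u$ is square integrable on each strip $\Omega_m$. Its current is
\begin{equation}\label{eq:current}
\mathcal J(u)=\int_{\R^2}\vartheta(s(x))\lr{u,\Sigma u}\,dx,\qquad\vartheta\in C_c^\infty(\R,\R),\quad\int\vartheta=1 .
\end{equation}
This number does not depend on $\vartheta$. Indeed, two choices differ by $F'$ with $F\in C_c^\infty(\R)$. If $F_1\in C_c^\infty(\R)$ equals $1$ near the support of $F$, then $F(s)u$ and $F_1(s)u$ lie in $\Dom H$, and
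\[
0=\lr{(H-E)F_1u,Fu}=\lr{F_1u,(H-E)Fu}=-ih\lr{u,F'\Sigma u}.
\]

Below, $\mathcal O(h^{J+1})$ denotes a smooth function of $E\in I$ that is $O(h^{J+1})$, with each of its derivatives in $E$, in the indicated norm.

\begin{prop}\label{prop:exact}
There are a real function $\omega(s,E)=\mathcal O(h^{J+1})$ in $C_b(\R_s)$ and solutions $W_E$ of $(H-E)W_E=0$ such that $\mathcal J(W_E)=1$ and
\[
W_E=e^{i\tilde S/h}(v_E+\psi_E),\qquad\tilde S(s,E)=\int_0^s(k^J+\omega)\,ds',\qquad\psi_E=\mathcal O(h^{J+1})\ \text{ in }\XX .
\]
\end{prop}

\begin{proof}
1. \emph{A damped operator.} We remove the phase $S$ by setting
\[
H_E=e^{-iS/h}(H-E)e^{iS/h}=H-E+k^J\Sigma,\qquad\tilde R_E=R_E\,e^{iS/h}.
\]
Then $H_Ev_E=\fr_E$ and $\tilde R_E^*\alpha=\alpha\Sigma v_E$. Define $P_E=H_E-i\tilde R_E^*\tilde R_E$ on $\Dom H$. We have
\[
\|\tilde R_Eu\|^2=-\Im\lr{u,P_Eu}\le\|u\|\,\|P_Eu\|.
\]
Lemma \ref{lem:key} gives $\|u\|\le C\|P_Eu\|+C\|\tilde R_Eu\|$, and hence $\|u\|\le C\|P_Eu\|$. The same argument applies to $P_E^*$. Thus $P_E$ has a uniformly bounded inverse on $L^2$.

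2. \emph{Bounds on $\XX$.} Let $F$ be real, smooth and bounded, with $|hF'|\le\delta$. Then
\[
e^{F(s)}P_Ee^{-F(s)}=P_E+ihF'(s)\Sigma,
\]
which has a uniformly bounded inverse if $\delta$ is small and fixed. Take $F$ constant on $\Omega_m$ and on $\Omega_{m'}$, with the first value exceeding the second by at least $\delta(|m-m'|-2)$. We obtain
\[
\|1_{\Omega_m}P_E^{-1}1_{\Omega_{m'}}\|\le Ce^{-\delta|m-m'|}.
\]
So $P_E^{-1}$ extends to a uniformly bounded operator on $\XX$, which is a right inverse of $P_E$ in the sense of distributions. The derivatives of $P_E$ in $E$ involve only $k^J$ and $v_E$. They preserve each $L^2(\Omega_m)$ and are uniformly bounded. By the resolvent identity, $E\mapsto P_E^{-1}$ is smooth as an operator on $\XX$, with derivatives bounded uniformly in $h$.

Let $q\in\XX$ and $u=P_E^{-1}q$. Then $H_Eu=q+i\tilde R_E^*\tilde R_Eu$, so $u\in H^1_{\rm loc}$, and \eqref{eq:wr} reads
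\[
hD_s\tilde R_Eu=\int\Big(\lr{v_E,q+i\tilde R_E^*\tilde R_Eu}-\lr{\fr_E,u}\Big)g\,dp .
\]
Thus $\tilde R_Eu$, $hD_s\tilde R_Eu$ and their derivatives in $E$ have $L^2$ norms at most $Ch^{1/2}\|q\|_\XX$ on each interval of length $h$. By Sobolev's inequality on such intervals, $\tilde R_EP_E^{-1}:\XX\to C_b(\R)$ is smooth in $E$, and is bounded uniformly in $h$ with each of its derivatives.

3. \emph{A quadratic equation.} We solve in $\XX$
\begin{equation}\label{eq:fixed}
q=-\fr_E+i\big(\tilde R_EP_E^{-1}q\big)(s)\;\Sigma P_E^{-1}q .
\end{equation}
By step 2, the last term comes from a bilinear map on $\XX$ that is uniformly bounded with each of its derivatives in $E$. By Lemma \ref{lem:quasi}, $\fr_E=\mathcal O(h^{J+1})$ in $\XX$. The right side of \eqref{eq:fixed} is therefore a contraction of a ball of radius $Ch^{J+1}$. Its fixed point $q$ is smooth in $E$ by the implicit function theorem. Differentiating \eqref{eq:fixed} $m$ times expresses $(\mathrm{Id}+O(h^{J+1}))\p_E^mq$ through $\p_E^m\fr_E$ and terms quadratic in lower derivatives of $q$. By induction, $q=\mathcal O(h^{J+1})$.

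Set $u=P_E^{-1}q$ and $\lambda=-i\tilde R_Eu$. They are $\mathcal O(h^{J+1})$ in $\XX$ and in $C_b(\R)$ respectively. The left side of \eqref{eq:fixed} is $P_Eu=H_Eu+\lambda\Sigma v_E$, and the right side is $-H_Ev_E-\lambda\Sigma u$. Therefore
\[
(H_E+\lambda\Sigma)(v_E+u)=0.
\]
With $\Lambda(s)=\int_0^s\lambda$, the function $Y_E=e^{i(S+\Lambda)/h}(v_E+u)$ solves $(H-E)Y_E=0$.

4. \emph{Control of $\Im\Lambda$.} The function $\lambda$ is complex, so we must rule out exponential growth or decay of $Y_E$. Fix a real $\vartheta_0\in C_c^\infty((-1,1))$ with integral one, and use $\vartheta=h^{-1}\vartheta_0((\cdot-s_0)/h)$ in \eqref{eq:current}. We get $\mathcal J(Y_E)=e^{-2\Im\Lambda(s_0)/h}\mathcal N(s_0,E)$, where
\[
\mathcal N(s_0,E)=\int\vartheta(s)\,e^{-2\Im(\Lambda(s)-\Lambda(s_0))/h}\lr{v_E+u,\Sigma(v_E+u)}\,dx .
\]
The exponent is $\mathcal O(h^{J+1})$ on the support of $\vartheta$, and $\int\vartheta\lr{v_E,\Sigma v_E}dx=\int\vartheta\,R_Ew_E\,ds$. By Lemma \ref{lem:quasi} and the bound on $u$, we have $\mathcal N=1+\mathcal O(h^{J+1})$ uniformly in $s_0$. In particular $\mathcal J(Y_E)>0$. Since $s_0$ is arbitrary,
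\[
W_E:=\mathcal J(Y_E)^{-1/2}\,Y_E=e^{i(S+\Re\Lambda)/h}\,\mathcal N(s,E)^{-1/2}(v_E+u).
\]
This has the required form, with $\omega=\Re\lambda$.
\end{proof}

\subsection{Completeness}\label{sec:complete}
We apply Proposition \ref{prop:exact} on an interval slightly larger than $I$, and define
\[
\WW f=\frac1{\sqrt{2\pi h}}\int_IW_E\,f(E)\,dE .
\]
The function $k^J+\omega$ satisfies \eqref{eq:nondeg}. After inserting a cutoff equal to one on $I$, Lemma \ref{lem:L2} shows that $\WW:L^2(I)\to L^2(\R^2,\C^2)$ is bounded. Moreover $H\WW f=\WW(Ef)$.

\begin{prop}\label{prop:complete}
The operator $\WW$ is unitary from $L^2(I)$ onto the range of $1_I(H)$.
\end{prop}

\begin{proof}
Below, $\delta>0$ is small and independent of $h$.

1. \emph{Uniqueness.} Let $\varpi=e^{-\delta|s|/h}$, and suppose that $(H-E)u=0$ and $\varpi u\in L^2$. We claim that $u\in\C W_E$. Since $\|(H-E)\varpi u\|\le C\delta\|\varpi u\|$, Lemma \ref{lem:key} gives $\|\varpi u\|\le C\|\varpi R_Eu\|$. If $\alpha(0)=0$, an integration by parts on each half-line gives $\delta\|\varpi\alpha\|\le\|\varpi hD_s\alpha\|$. So if $R_Eu(0)=0$, then \eqref{eq:wr2} yields $\|\varpi u\|\le C\delta^{-1}h^{J+1}\|\varpi u\|$, and $u=0$. The space of such solutions thus has dimension at most one, and it contains $W_E$.

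2. \emph{Positivity of the current.} Let $u\in\Dom H$, $\alpha=R_Eu$ and $u'=u-\alpha w_E$. Then $R_Eu'=O(h^{J+1})\alpha$, and
\[
(H-E)u'=(H-E)u-(hD_s\alpha)\Sigma w_E-\alpha(H-E)w_E .
\]
By \eqref{eq:wr2} and Lemma \ref{lem:key}, $\|u'\|\le C\|(H-E)u\|+Ch^{J+1}\|u\|$. On the other hand,
\[
\lr{u,\Sigma u}\ge\int|\alpha|^2R_Ew_E\,ds-C\|u\|\,\|u'\|\ge\tfrac12\|\alpha\|^2-C\|u\|\,\|u'\|.
\]
Applying Lemma \ref{lem:key} to $u$, we conclude that
\begin{equation}\label{eq:mourre}
\lr{u,\Sigma u}\ge C^{-1}\|u\|^2-C\|(H-E)u\|^2 .
\end{equation}

3. \emph{Boundary values of the resolvent.} For $a,b\in[0,\delta]$ with $a+b>0$, let $Q_\pm(a,b)=H-E\mp i(a+b\Sigma)$. Taking the imaginary part of $\lr{u,Q_\pm u}$ and using \eqref{eq:mourre}, we find
\[
\|u\|\,\|Q_\pm u\|\ge(a+b/C)\|u\|^2-Cb\big(\|Q_\pm u\|^2+\delta^2\|u\|^2\big).
\]
For small $\delta$ this gives $\|u\|\le C(a+b)^{-1}\|Q_\pm u\|$. Since $Q_+^*=Q_-$, both operators are invertible.

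Let $q\in L^2$ have compact support, and let $a>0$. The function
\[
b\mapsto e^{\pm bs/h}Q_\pm(a,b)^{-1}e^{\mp bs/h}q\in L^2_{\rm loc}
\]
is holomorphic in a complex neighborhood of $[0,\delta]$. For small imaginary $b$ it equals $(H-E\mp ia)^{-1}q$, by unitary conjugation. Hence it is constant. Taking $b=\delta$, we see that as $a\to0^+$, the function $(H-E\mp ia)^{-1}q$ converges in $e^{\pm\delta s/h}L^2$, uniformly in $E\in I$. The limits satisfy
\[
u_\pm\in e^{\pm\delta s/h}\Dom H,\qquad(H-E)u_\pm=q.
\]

4. \emph{Stone's formula.} By step 1, $u_+-u_-=\alpha_0W_E$ for some $\alpha_0\in\C$. Let $F$ be real and smooth, equal to $0$ for $s\le0$ and to $1$ for $s\ge1$. Then $(1-F)W_E\in e^{-\delta s/h}\Dom H$ and $FW_E\in e^{\delta s/h}\Dom H$. We may therefore integrate by parts:
\begin{align*}
\lr{W_E,q}&=\lr{(H-E)(1-F)W_E,u_+}+\lr{(H-E)FW_E,u_-}\\
&=\lr{ihF'\Sigma W_E,u_+-u_-}=-ih\,\alpha_0 .
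\end{align*}
The last equality uses $\mathcal J(W_E)=1$. By step 3 and Stone's formula, the spectral measure of $q$ is absolutely continuous on $I$, with density
\[
\frac1{2\pi i}\lr{q,u_+-u_-}=\frac{|\lr{W_E,q}|^2}{2\pi h}=|\WW^*q(E)|^2 .
\]
Thus $\WW\WW^*=1_I(H)$, and $\WW$ is a partial isometry with the stated range.

Its kernel is closed and invariant under multiplication by $E$, so it equals $L^2(I_0)$ for a Borel set $I_0\subset I$. For each $q$, the function $\WW^*q$ vanishes almost everywhere on $I_0$. Letting $q$ run through a countable set that is dense in $L^2$ of each ball, we get $W_E=0$ for almost every $E\in I_0$. Since $\mathcal J(W_E)=1$, the set $I_0$ is null.
\end{proof}

\section{Error estimates uniform in time}\label{sec:uniform}

In the next two theorems we assume \eqref{eq:G}. We fix $J\ge1$ and a compact interval $I\subset(-E_*,E_*)$, and take $\eps$ small depending on $I$ and $J$.

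\subsection{Unbounded interfaces}

\begin{theo}\label{thm:line}
Let $\Gamma$ be unbounded, and let $\tilde S=\int_0^s(k^J+\omega)$ be the real phase of Proposition \ref{prop:exact}. For $f\in L^2(I)$, set
\[
\tilde\Psi^J(t)=\frac{\eta(p)e^{i\chi/\eps}}{\sqrt{2\pi\eps}}\,U_{3,\theta(s)}\int_Ie^{\frac i{\sqrt\eps}(\tilde S(s,E)-tE)}\phi^J\Big(s,E,\frac p{\sqrt\eps}\Big)f(E)\,dE .
\]
{\rm (a)} If $\Psi$ solves \eqref{eq:D} with $\Psi(0)=\tilde\Psi^J(0)$, then
\begin{equation}\label{eq:unif}
\sup_{t\in\R}\|\Psi(t)-\tilde\Psi^J(t)\|_{L^2}\le C\eps^{\frac{J+1}2}\|f\|_{L^2}.
\end{equation}
{\rm (b)} Conversely, if $\Psi$ solves \eqref{eq:D} and $\Psi(0)$ lies in the spectral subspace of $\Di$ for $\sqrt\eps\,I$, then \eqref{eq:unif} holds for some $f$ with $\|f\|_{L^2}=\|\Psi(0)\|_{L^2}$.

\noindent{\rm (c)} The spectrum of $\Di$ fills $\sqrt\eps\,I$. It is purely absolutely continuous and of multiplicity one there.
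\end{theo}

\begin{proof}
The relation $H\WW f=\WW(Ef)$ gives $e^{-itH/h}\WW f=\WW(e^{-itE/h}f)$. Therefore
\[
e^{-itH/h}\WW f-\tilde\Psi^J(t)=\frac1{\sqrt{2\pi h}}\int_Ie^{i\tilde S/h}\,\psi_E\;e^{-itE/h}f(E)\,dE .
\]
By Proposition \ref{prop:exact} and Lemma \ref{lem:L2}, the right side has norm at most $Ch^{J+1}\|f\|$ for every $t$. Using this at times $0$ and $t$, together with unitarity, gives (a). Parts (b) and (c) follow from the same bound and Proposition \ref{prop:complete}.
\end{proof}

The window $(-E_*,E_*)$ cannot be enlarged in (c). For $\kappa=x_2$ and constant $B$, the fibers of $H$ are the operators $T(\xi)$. Their eigenvalues are $c\xi$ and $\pm\sqrt{c^2\xi^2+2m\rho}$ for $m\ge1$, so the multiplicity is at least three beyond $E_*$.

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Take $J=1$, an interval $I$ containing $\operatorname{supp}f$, and $k_\eps=k^1+\omega$. By Lemma \ref{lem:init}, $\tilde\Psi^1(0)=\Psi_0[f]+O_{L^2}(h)$. By unitarity and \eqref{eq:unif}, $\Psi(t)=\tilde\Psi^1(t)+O_{L^2}(h)$ for all $t$. By Lemma \ref{lem:L2}, dropping $h\phi_1$ from the amplitude costs $O_{L^2}(h)$ uniformly in $t$. This proves \eqref{eq:intro}.

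Let $\Psi^\flat(t)$ be the main term in \eqref{eq:intro}. Since $c\le1$, on the tube we have
\[
|x-y_t|\le|p|+|s-s_t|\le|p|+|\mathsf t(s)-t|.
\]
Lemma \ref{lem:L2}, with $z\phi_0$ in place of $\phi_0$, gives $\|p\,\Psi^\flat(t)\|\le Ch$. For $s\ne0$ let $Q=\mathsf t(s)/\p_E\tilde S(s,E)$. The function $\p_E\tilde S-\mathsf t(s)$ is $O(h|s|)$ with all its derivatives in $E$, and $|\mathsf t(s)|\ge|s|$. So $Q-1$ is $O(h)$ with all its derivatives in $E$. We write
\[
\mathsf t(s)-t=Q\,\p_E(\tilde S-tE)+(Q-1)t
\]
under the integral that defines $\Psi^\flat$. After an integration by parts, the first term has amplitude $ih\,\p_E(Q\phi_0f)$. Lemma \ref{lem:L2} bounds the two terms by $Ch$ and $Ch|t|$. Thus $\||x-y_t|\Psi^\flat(t)\|\le Ch\lr t$, and \eqref{eq:ball} follows from Chebyshev's inequality.
\end{proof}

\subsection{Closed interfaces}
On a loop we correct the energies instead of the phase. Recall that the $E_n$ solve $\Theta(E_n)=2\pi n$, with $\Theta$ given by \eqref{eq:Theta}. Their spacing is comparable to $h$.

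\begin{theo}\label{thm:loop}
Let $\Gamma$ be a loop. There is $C$ such that the following holds.

\noindent{\rm (a)} Every point of the spectrum of $H$ in $I$ is within $Ch^{J+1}$ of some $E_n$. For each $E_n\in I$, the spectrum within $Ch^{J+1}$ of $E_n$ consists of one simple eigenvalue $\tilde E_n$.

\noindent{\rm (b)} Let $f$ be supported in $I$, and let $\tilde\Psi^J$ be given by \eqref{eq:PsiJ} with $e^{-it\tilde E_n/h}$ in place of $e^{-itE_n/h}$. If $\Psi$ solves \eqref{eq:D} with $\Psi(0)=\Psi^J(0)$, then
\[
\sup_{t\in\R}\|\Psi(t)-\tilde\Psi^J(t)\|_{L^2}\le C\eps^{\frac J2-\frac14}\|f\|_{L^2(\mu)} .
\]
\end{theo}

\begin{proof}
We use Lemma \ref{lem:key} on an interval slightly larger than $I$.

1. Let $E$ be a point of the spectrum in that interval. Choose a unit vector $u$ with $\|(H-E)u\|\le h^{J+1}$, and let $\alpha=R_Eu$. Then $\|\alpha\|\ge1/C$ by Lemma \ref{lem:key}, and $\|D_s\alpha\|\le Ch^J$ by \eqref{eq:wr2}. Moreover $\alpha(s+L)=e^{-i\Theta(E)}\alpha(s)$. Expanding in Fourier series gives
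\[
L\,\|D_s\alpha\|\ge d\big(\Theta(E),2\pi\Z\big)\|\alpha\|.
\]
Since $\Theta'\ge L/(2h)$, the point $E$ is within $Ch^{J+1}$ of some $E_n$.

2. Let $E_n\in I$. The norm of $w_{E_n}$ is comparable to one, and $\|(H-E_n)w_{E_n}\|\le Ch^{J+1}$. For a suitable $C$, the spectral projection $\Pi_n$ of $H$ on $\{|E-E_n|\le Ch^{J+1}\}$ is therefore nonzero. Let $u$ be in its range, and suppose that the periodic function $R_{E_n}u$ has mean zero. Poincar\'e's inequality and \eqref{eq:wr2} give $\|R_{E_n}u\|\le Ch^J\|u\|$, so $u=0$ by Lemma \ref{lem:key}. Hence $\Pi_n$ has rank one. This proves (a).

3. By step 1, the rest of the spectrum is at distance at least $h/C$ from $E_n$. Thus $\|(1-\Pi_n)w_{E_n}\|\le Ch^J$, and
\[
\big\|(e^{-itH/h}-e^{-it\tilde E_n/h})w_{E_n}\big\|\le Ch^J\quad\text{for all }t.
\]
The error in (b) is at most $Ch^{J-1/2}\int_I|f|\,d\mu$. We conclude with the Cauchy--Schwarz inequality.
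\end{proof}

\section{Examples}\label{sec:ex}

We return to the hypotheses of Theorem \ref{thm:poly}. Let $f\in\mathcal S(\R)$, let $\Psi$ solve \eqref{eq:D} with $\Psi(0)=\Psi_0[f]$, and take $J=2$. Since $\int_0^{s_t}k_0\,ds=tE$, the wavepacket $\Psi^2(t)$ is the integral of Lemma \ref{lem:init} with $s_0=s_t$ and with profile
\[
f_t(E)=\exp\Big(i\int_0^{s_t}(k_1+hk_2)(s,E)\,ds\Big)f(E).
\]
As long as $f_t$ stays in a bounded subset of $\mathcal S(\R)$, Theorem \ref{thm:poly} and Lemma \ref{lem:init} give
\begin{equation}\label{eq:profile}
\Psi(t)=\Psi_{s_t}[f_t]+O_{L^2}\big(\eps^{1/2}+\eps|t|\big).
\end{equation}

\subsection{Magnetic dispersion}
For bounded $t$, the term $hk_2$ is negligible. By \eqref{eq:k1} and $ds=c\,dt$,
\[
\int_0^{s_t}k_1\,ds=\int_0^t\frac{\fb}{2\rho}\,dt'+E^2\int_0^t\frac{\gamma(cK+\gamma\fb)}{c^2}\,dt',
\]
with coefficients evaluated at $s_{t'}$. In the notation of \cite{BBD}, this is $\lambda_t+\frac12\nu_t(E/c(0))^2$. We recover the phase and the dispersion rate obtained there.

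\subsection{Cubic dispersion without magnetic field}

\begin{coro}\label{cor:airy}
Assume that $B=0$ near $\Gamma$. Then $k_1=0$ and
\begin{equation}\label{eq:k2}
k_2=\frac{K^2}{2r^2}E^3+\Big(\frac{(r')^2}{16r^3}-\frac{Km_2}{2r^2}\Big)E,\qquad m_2=\tfrac12\p_p^2\kappa\big|_{p=0}+Kr .
\end{equation}
For fixed $\rT>0$ and $|t|\le\rT\eps^{-1/2}$,
\begin{equation}\label{eq:airy}
\Psi(t)=\Psi_t\Big[e^{i\sqrt\eps\int_0^tk_2\,ds}f\Big]+O_{L^2}(\eps^{1/2}).
\end{equation}
If $\Gamma$ is a loop and $f\ne0$, then at $t=\rT\eps^{-1/2}$ the distance from $\Psi(t)$ to the rigid wavepacket $\Psi_t[f]$ has a positive limit as $\eps\to0$.
\end{coro}

\begin{proof}
1. Here $c=1$, $\gamma=\fb=0$ and $s_t=t$. So $k_1=0$, and $\phi_0=G\be_-$ with $G=(r/\pi)^{1/4}e^{-rz^2/2}$. Since $-\sigma_1\phi_0=\phi_0$, the construction in Proposition \ref{prop:formal} gives $[\phi_0,\phi_1]=\lr{\phi_0,\phi_1}=0$. Let $T_1=-\sigma_1D_s+M_1$, so that $T_0\phi_1=-T_1\phi_0$. The operator $M_2$ is a multiple of $\sigma_3$, hence $\lr{\phi_0,M_2\phi_0}=0$. By \eqref{eq:hier},
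\[
k_2=-\lr{\phi_0,T_1\phi_1}=-\lr{T_1\phi_0,\phi_1}=\lr{T_0\phi_1,\phi_1}.
\]
In the basis $(\be_+,\be_-)$, write $\phi_1=(u_+,u_-)$ and $T_1\phi_0=(b_+,b_-)$. Then
\[
b_+=\big(K(z\p_z+\tfrac12)+m_2z^2\big)G,\qquad b_-=(D_s-EKz)G .
\]
The equations $\fa^*u_+=-b_-$ and $\fa u_-=2Eu_+-b_+$ give
\[
u_+=\Big(\frac{EK}{2r}-\frac{ir'}{4r}z\Big)G,\qquad k_2=2E\|u_+\|^2-2\Re\lr{b_+,u_+}.
\]
Since $\|zG\|^2=1/(2r)$ and $\lr{b_+,G}=m_2/(2r)$, this is \eqref{eq:k2}.

2. For $|t|\le\rT/h$, the polynomial $h\int_0^tk_2\,ds$ has bounded coefficients. So $f_t$ is bounded in $\mathcal S(\R)$, and \eqref{eq:airy} follows from \eqref{eq:profile}.

3. On a loop, at $t=\rT/h$ this polynomial converges to $\rT\bar k_2$, where $\bar k_2$ is the mean of $k_2$ over $\Gamma$. The distance in the statement therefore tends to $\|(e^{i\rT\bar k_2}-1)f\|_{L^2}$. The curvature of a loop is not identically zero, so $\bar k_2$ has degree three, and this norm is positive.
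\end{proof}

\end{document}
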